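\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lone}{\ell_1^n}
\newcommand{\ltwo}{\ell_2^n}
\newcommand{\linf}{\ell_\infty^n}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Type and cotype with respect to orthonormal systems:\\
an elementary proof of the Geiss--Junge theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi$ be an orthonormal system of length $n$. Geiss and Junge proved
that if the $\Phi$-cotype constant of $\linf$, or the $\Phi$-type constant of
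$\lone$, is at least $\delta$ times its largest possible order, then the
corresponding constant of every operator agrees with the usual $n$-vector
cotype 2 or type 2 constant up to a factor $c\,\delta^{-3}$. We give a short
proof that treats type and cotype together. It rests on the Cauchy--Schwarz
inequality, an average over signed permutations, and a Gram--Schmidt
selection. It also improves $\delta^{-3}$ to $\delta^{-2}$, which is the
optimal order in the underlying comparison with the 2-summing norm.
\end{abstract}

\section*{Introduction and notation}

Type 2 and cotype 2 compare a gaussian sum in a Banach space with a sum whose
coefficient functions have disjoint supports. Geiss and Junge \cite{GJ}
determined which orthonormal systems can take the place of the disjointly
supported one: it is enough to test $\lone$ for type and $\linf$ for cotype.
The purpose of this note is to prove their theorem by elementary means.

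\medskip
Scalars are real or complex. We write $|\cdot|$ for the norm of $\ltwo$ and
$(e_k)$ for its unit vector basis. For a matrix $A$, the symbols $A^t$,
$A^\dagger$ and $\|A\|_\HS$ denote the transpose, the conjugate transpose and
the Hilbert--Schmidt norm. The Banach space adjoint of an operator $w$ is
$w^*$. The vector $g=(g_k)_1^n$ consists of independent standard gaussian
variables over the scalar field, with $\E|g_k|^2=1$.

Let $\Phi=(\phi_k)_1^n$ be an orthonormal system on a $\sigma$-finite measure
space $(\Omega,p)$, and let $\phi=(\phi_1,\dots,\phi_n):\Omega\to\ltwo$. For a
Banach space $X$ and $u\in\cL(\ltwo,X)$ put
\[
 \Phi(u)=\|u\phi\|_{L_2(X)},\qquad \ell(u)=\|ug\|_{L_2(X)},\qquad
 \sigma(u)=\Big(\sum_{k=1}^n\|ue_k\|^2\Big)^{1/2}.
\]
For $f\in L_2(X)$ define $\hat f\in\cL(\ltwo,X)$ by
$\hat fe_k=\int f\bar\phi_k\,dp$. The type and cotype constants of
$T\in\cL(X,Y)$ are the least numbers for which, for all $u$ and $f$,
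\begin{gather*}
 \sigma(Tu)\le c_2^n(T)\,\ell(u),\qquad \ell(Tu)\le t_2^n(T)\,\sigma(u),\\
 \Phi(Tu)\le c_\Phi(T)\,\ell(u),\qquad \ell(Tu)\le t_\Phi(T)\,\Phi(u),\qquad
 \ell(T\hat f)\le \hat t_\Phi(T)\,\|f\|_{L_2(X)} .
\end{gather*}
A space written in place of $T$ stands for its identity. Following \cite{GJ},
for $w\in\cL(\ltwo,X)$ we set
\[
 \pi_\Phi(w)=\sup_{\|A\|\le1}\Phi(wA),\qquad
 \nu_\Phi(w)=\inf\Big\{\sum_{i=1}^N\Phi(u_i)\|A_i\| :
 w=\sum_{i=1}^Nu_iA_i\Big\},
\]
where $A$ and the $A_i$ act on $\ltwo$. The 2-summing norm $\pi_2(T)$ is the
supremum of $(\sum_i\|Tx_i\|^2)^{1/2}$ over finite families with
$\sum_i|\langle x_i,a\rangle|^2\le\|a\|^2$ for all $a\in X^*$.

We shall use without comment that
\[
 \|u\|\le\Phi(u),\qquad \Phi(A)=\|A\|_\HS,\qquad \ell(uA)\le\ell(u)\|A\| .
\]
The first two follow from orthonormality, so they hold for $\ell$ as well. The
third holds because $g$ is invariant under the linear isometries of $\ltwo$,
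whose convex hull is the set of contractions. It implies
\begin{equation}\label{eq:ideal}
 \pi_\Phi(Tw)\le c_\Phi(T)\,\ell(w),\qquad
 \ell(Tw)\le t_\Phi(T)\,\nu_\Phi(w).
\end{equation}

The main theorem of Geiss and Junge \cite[Theorem 4]{GJ} is the following
statement with $\delta^3$ in place of $\delta^2$, up to absolute constants.

\begin{theorem}\label{main}
Let $\Phi=(\phi_k)_1^n$ be an orthonormal system and let $\delta>0$. The
following hold for all Banach spaces $X,Y$, all $w\in\cL(\ltwo,X)$ and all
$T\in\cL(X,Y)$.
\begin{enumerate}
\item[(1)] If $c_\Phi(\linf)\ge\delta\sqrt{n/\log(n+1)}$ or
$\hat t_\Phi(\lone)\ge\delta\sqrt n$, then
$\delta^2\pi_2(w)\le36\sqrt2\,\pi_\Phi(w)$,
\[
 \frac{\delta^2}{36}\,c_2^n(T)\le c_\Phi(T)\le\sqrt2\,c_2^n(T)
 \quad\text{and}\quad
 \frac{\delta^2}{36}\,t_2^n(T)\le\hat t_\Phi(T)\le\sqrt2\,t_2^n(T).
\]
\item[(2)] If $t_\Phi(\lone)\ge\delta\sqrt n$, then
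$\delta^2\nu_\Phi(w)\le\sqrt2\,\pi_2(w^*)$ and
\[
 \delta^2\,t_2^n(T)\le t_\Phi(T)\le\hat t_\Phi(T)\le\sqrt2\,t_2^n(T).
\]
\end{enumerate}
\end{theorem}

Taking for $T$ the identity of the scalar field shows that each hypothesis
forces $\delta\le6$. Hence $\delta^3\le6\delta^2$, and Theorem~\ref{main}
contains the original statement. It also yields the characterization announced
in the abstract of \cite{GJ}. Here $c_2=\sup_nc_2^n$, $t_2=\sup_nt_2^n$, and
the constants of an infinite system are the suprema of those of its initial
segments.

\begin{theorem}[Geiss--Junge]\label{infinite}
For an orthonormal system $\Phi=(\phi_k)_{k\ge1}$, each of the following
conditions implies the other two.
\begin{enumerate}
\item[(1)] For some $c$ and all operators $T$, $c_2(T)\le c\,c_\Phi(T)$.
\item[(2)] For some $\delta>0$ and all $n$,
$c_\Phi(\linf)\ge\delta\sqrt{n/\log(n+1)}$.
\item[(3)] For some $\eta>0$ and all $n$, there are orthonormal
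$\psi_1,\dots,\psi_n\in\spn\Phi$ and disjoint measurable sets $A_1,\dots,A_n$
with $\int_{A_l}|\psi_l|^2dp\ge\eta$ for every $l$.
\end{enumerate}
Likewise, $t_2(T)\le c\,t_\Phi(T)$ for some $c$ and all $T$ if and only if
$\inf_nt_\Phi(\lone)/\sqrt n>0$.
\end{theorem}

The proof in \cite{GJ}, the only earlier one known to us, passes through a
theory of general ideal norms. It reduces the 2-summing norm to vectors with
images of equal norm, in the manner of \cite{BKT}. It then combines trace
duality, Grothendieck's inequality, approximation and Weyl numbers, a
consequence of Talagrand's representation of gaussian processes, and Pisier's
bound for the $K$-convexity constant of $\lone$. For background on norms
generated by orthonormal systems see \cite{PW}.

We work with the functions themselves and do not treat general ideal norms.
From one test function $f\in L_2(\lone)$ we obtain, by rescaling its
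coordinates, an explicit contraction $V$ that converts the norms $\Phi$ and
$\sigma$ into each other. Averaging $VV^\dagger$ over signed permutations gives
a multiple of the identity, and this proves the type and cotype estimates at
once (Proposition~\ref{key}). None of the machinery listed above is needed for
these lower estimates. The remaining inequalities use two classical facts
about $\pi_2$, which are also used in \cite{GJ} and are stated in
Section~\ref{tools}.

We owe to \cite{GJ} the idea of removing the logarithm by splitting off an
operator of small rank (Lemma 1.7 there), and the passage from finite to
infinite systems (Theorems 2.5 and 2.6 there). The rescaling is a form of
Schur's test. The averaging is the classical argument for spaces with enough
symmetries \cite{GG}; it also underlies a trace duality formula quoted in
\cite[Lemma 1.2]{GJ}. Lemma~\ref{split} is a known estimate of Sudakov type,
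which we prove by the standard device of successive conditioning.

Section~\ref{tools} contains the lemmas that do not involve $\Phi$. Both
theorems are proved in Section~\ref{systems}. Section~\ref{example} shows that
the exponent 2 in the first inequality of Theorem~\ref{main}(1) cannot be
lowered.

\section{General tools}\label{tools}

\begin{lemma}\label{weights}
Let $f=(f_j)_1^n$ satisfy $\|f\|_{L_2(\lone)}\le1$. One can write
$f_j=\lambda_j\psi_j$, with numbers $\lambda_j\ge0$ such that
$\sum_j\lambda_j^2\le1$, so that for every Banach space $X$, all $x_j\in X$
and all $h\in L_2(X)$
\[
 \text{\rm(a)}\ \ \Big\|\sum_j\psi_jx_j\Big\|_{L_2(X)}^2\le\sum_j\|x_j\|^2,
 \qquad
 \text{\rm(b)}\ \ \sum_j\Big\|\int h\bar\psi_j\,dp\Big\|^2\le\|h\|_{L_2(X)}^2 .
\]
\end{lemma}

\begin{proof}
Put $s=\sum_j|f_j|$ and $\lambda_j^2=\int|f_j|s\,dp$, so that
$\sum_j\lambda_j^2=\int s^2dp\le1$. Let $\psi_j=f_j/\lambda_j$. If
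$\lambda_j=0$, then $f_j=0$; we set $\psi_j=0$ and omit this index. By
Cauchy--Schwarz,
\[
 \Big\|\sum_j\psi_jx_j\Big\|^2\le s\sum_j\frac{|f_j|}{\lambda_j^2}\|x_j\|^2
 \ \text{ pointwise},\qquad
 \Big\|\int h\bar\psi_j\,dp\Big\|^2\le\int_{\{s>0\}}\frac{|f_j|}{s}\|h\|^2dp .
\]
Integrate the first inequality, and sum the second over $j$.
\end{proof}

The letter $G$ will always denote an $n\times n$ signed permutation matrix.

\begin{lemma}\label{average}
Let $\alpha$ be a seminorm on $\cL(\ltwo,X)$ with $\alpha(wG)=\alpha(w)$ for
all $w$ and $G$. Then for every $n\times n$ matrix $V$
\[
 \frac1n\|V\|_\HS^2\;\alpha(w)\le\max_G\alpha(wGVV^\dagger).
\]
\end{lemma}

\begin{proof}
Average $GVV^\dagger G^{-1}$ over $G$. The signs cancel the off-diagonal
entries and the permutations equalize the diagonal ones, so the mean is
$\frac1n\tr(VV^\dagger)I$. Multiply by $w$ on the left and use the triangle
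inequality.
\end{proof}

The next lemma is needed only for the hypothesis on $\linf$.

\begin{lemma}\label{split}
Let $u\in\cL(\ltwo,\linf)$ with $\ell(u)\le1$, and let $\eps>0$. There is an
orthogonal projection $P$ of rank at most $e^{4/\eps^2}$ with
$\|u(I-P)\|\le\eps$.
\end{lemma}

\begin{proof}
Write $ux=((x,a_j))_{j=1}^n$. As long as possible, select $b_1,\dots,b_r$ among
the $a_j$, each at distance greater than $\eps$ from the span of its
predecessors. If $P$ projects onto their span, then
$\|u(I-P)\|=\max_j|(I-P)a_j|\le\eps$.

Given $(g,b_1),\dots,(g,b_{i-1})$, the variable $(g,b_i)$ is distributed as a
constant plus $d_ig_1$, where $d_i>\eps$ is the distance above. The density of
$g_1$ decreases with the modulus, so the conditional probability of
$|(g,b_i)|\le2$ is at most $1-q$, where $q=\Prob(|g_1|>2/\eps)$. By Chebyshev's
inequality,
\[
 \tfrac34\le\Prob(\|ug\|_\infty\le2)\le(1-q)^r\le e^{-qr},
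\]
so $qr\le\frac12$. Finally, $\Prob(|g_1|>t)\ge\frac12e^{-t^2}$: the complex
tail equals $e^{-t^2}$, and the real tail is
$\sqrt{2/\pi}\int_0^\infty e^{-(t+y)^2/2}dy
\ge\sqrt{2/\pi}\int_0^\infty e^{-t^2-y^2}dy=e^{-t^2}/\sqrt2$.
Thus $r\le e^{4/\eps^2}$.
\end{proof}

To pass from $\sigma$ to $\pi_2$ we use two classical facts about an operator
$v$ from $\ltwo$ into a Banach space.
\begin{enumerate}
\item[(P)] Pietsch's factorization theorem \cite[17.3]{P}: $v=RS$, where
$\|R\|\le1$ and $S$ is an $n\times n$ matrix with $\|S\|_\HS\le\pi_2(v)$.
\item[(T)] Tomczak-Jaegermann's inequality \cite[p.~143]{TJ}:
$\pi_2(v)\le\sqrt2\,\sup_{\|A\|\le1}\sigma(vA)$.
\end{enumerate}
The following dual form of (T) is also standard.

\begin{lemma}\label{dual}
Let $\alpha$ be a seminorm on $\cL(\ltwo,X)$ such that
$\alpha(zA)\le C\sigma(z)$ for all $z$ and all $\|A\|\le1$. Then
$\alpha(w)\le\sqrt2\,C\,\pi_2(w^*)$ for all $w$.
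\end{lemma}

\begin{proof}
For $v\in\cL(\ltwo,X^*)$ put $[z,v]=\sum_k\langle ze_k,ve_k\rangle$. By
Hahn--Banach there is $v$ with $[w,v]=\alpha(w)$ and $|[z,v]|\le\alpha(z)$ for
all $z$. If $\|A\|\le1$, then $|[z,vA]|=|[zA^t,v]|\le C\sigma(z)$ for all $z$,
that is, $\sigma(vA)\le C$. By (T) and (P), $v=RS$ with $\|R\|\le1$ and
$\|S\|_\HS\le\sqrt2\,C$. Therefore
\[
 \alpha(w)=\tr(w^*RS)\le\|w^*R\|_\HS\|S\|_\HS\le\sqrt2\,C\,\pi_2(w^*).\qedhere
\]
\end{proof}

\begin{rem}
For completeness we include a proof of (T), based on the sampling procedure for
determinantal processes in \cite{HKPV}. Let $(y_i)\subset\ltwo$ be a finite
family with $\sum_iy_iy_i^\dagger\le I$. Adding vectors, we may assume
equality. Start with $P_n=I$. Given the orthogonal projection $P_k$ of rank
$k$, choose $i$ with probability $|P_ky_i|^2/k$, and put
$z_k=P_ky_i/|P_ky_i|$ and $P_{k-1}=P_k-z_kz_k^\dagger$. Since
$\E(P_{k-1}\mid P_k)=(1-\frac1k)P_k$, we have $\E P_k=\frac knI$. By Jensen's
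inequality,
\[
 \E\|vz_k\|^2=\frac1k\sum_i\E\|vP_ky_i\|^2\ge\frac k{n^2}\sum_i\|vy_i\|^2 .
\]
The $z_k$ are orthonormal and $\sum_{k=1}^nk/n^2\ge\frac12$, which gives (T).
\end{rem}

\section{Orthonormal systems, type and cotype}\label{systems}

We first dispose of the upper estimates, which hold for every system
$\Phi=(\phi_k)_1^n$ (cf.\ \cite[Corollary 2.2]{GJ}).

\begin{lemma}\label{upper}
$c_\Phi(T)\le\sqrt2\,c_2^n(T)$ and
$t_\Phi(T)\le\hat t_\Phi(T)\le\sqrt2\,t_2^n(T)$.
\end{lemma}

\begin{proof}
By (P) and (T), $\Phi(Tu)\le\pi_2(Tu)\le\sqrt2\,c_2^n(T)\,\ell(u)$. The choice
$f=u\phi$ shows that $t_\Phi\le\hat t_\Phi$. For $f\in L_2(X)$ and
$a_i\in X^*$, Bessel's inequality gives
$\sum_i|\hat f^*a_i|^2\le\int\sum_i|\langle f,a_i\rangle|^2dp$, whence
$\pi_2(\hat f^*)\le\|f\|_{L_2(X)}$. Now apply Lemma~\ref{dual} with
$\alpha(z)=\ell(Tz)$, $C=t_2^n(T)$ and $w=\hat f$.
\end{proof}

Let $Q$ be the orthogonal projection of $L_2(\Omega,p)$ onto $\spn\Phi$. For
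$f=(f_j)_1^n\in L_2(\lone)$ define
\[
 \rho(f)=\sum_{j=1}^n\|Qf_j\|_2,\qquad
 \rho=\sup\{\rho(f):\|f\|_{L_2(\lone)}\le1\}.
\]
The following proposition is the main step.

\begin{prop}\label{key}
Let $\|f\|_{L_2(\lone)}\le1$ and $\tau=\rho(f)^2/n$. For all
$w\in\cL(\ltwo,X)$ and $T\in\cL(X,Y)$,
\begin{enumerate}
\item[(1)] $\tau\,\sigma(w)\le\pi_\Phi(w)$;
\item[(2)] $\tau\,\ell(Tw)\le\hat t_\Phi(T)\,\sigma(w)$;
\item[(3)] $\tau\,\nu_\Phi(w)\le\sigma(w)$, provided that all $f_j$ lie in
$\spn\Phi$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\lambda_j$ and $\psi=(\psi_j)_1^n$ from Lemma~\ref{weights}, and let
$V_{jk}=\int\psi_j\bar\phi_k\,dp$. Inequality (b) for the scalar function
$h=\sum_k\bar\xi_k\phi_k$ reads $|V\xi|\le|\xi|$, so $\|V\|\le1$. The $j$-th
row of $V$ has length $\|Q\psi_j\|_2$, so
\[
 \rho(f)=\sum_j\lambda_j\|Q\psi_j\|_2\le\|V\|_\HS .
\]
By Lemma~\ref{average}, each of the seminorms
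$\alpha=\sigma,\ \ell(T\,\cdot\,),\ \nu_\Phi$ satisfies
$\tau\alpha(w)\le\alpha(zVV^\dagger)$ for some $z=wG$. Note that
$\Phi(zV)\le\pi_\Phi(w)$, and that
$\|z\psi\|_{L_2(X)}\le\sigma(z)=\sigma(w)$ by (a).

(1) We have $\int\phi\,\bar\psi_j\,dp=V^\dagger e_j$. Hence (b) with
$h=zV\phi$ gives
\[
 \sigma(zVV^\dagger)\le\Phi(zV)\le\pi_\Phi(w).
\]

(2) We have $\widehat{z\psi}=zV$. Hence
\[
 \ell(TzVV^\dagger)\le\ell(TzV)\le\hat t_\Phi(T)\|z\psi\|_{L_2(X)}
 \le\hat t_\Phi(T)\,\sigma(w).
\]

(3) In this case $\psi=V\phi$. Hence
\[
 \nu_\Phi(zVV^\dagger)\le\Phi(zV)=\|z\psi\|_{L_2(X)}\le\sigma(w).\qedhere
\]
\end{proof}

It remains to relate $\rho$ to the hypotheses of Theorem~\ref{main}.

\begin{lemma}\label{test}
\begin{enumerate}
\item[(1)] $\ell(\hat f)\le\rho(f)$ for $f\in L_2(\lone)$. In particular,
$\hat t_\Phi(\lone)\le\rho$.
\item[(2)] $\sqrt{\log(n+1)}\;c_\Phi(\linf)\le2n^{1/4}+4\rho$.
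\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $j$-th coordinate of $\hat fg$ has $L_2$-norm $\|Qf_j\|_2$. Apply the
triangle inequality in $L_2$.

(2) For $v\in\cL(\ltwo,\linf)$, the coordinates $h_j$ of $v\phi$ lie in
$\spn\Phi$ and satisfy $\|h_j\|_2\le\|v\|$. Thus
$|\sum_j\int h_j\bar f_j\,dp|\le\|v\|\rho(f)$ for all $f\in L_2(\lone)$, and so
$\Phi(v)\le\rho\|v\|$.

Now let $u\in\cL(\ltwo,\linf)$ with $\ell(u)\le1$; then $\|u\|\le1$. Put
$L=\log(n+1)$. Lemma~\ref{split} with $\eps=4/\sqrt L$ provides a projection
$P$ of rank $r\le(n+1)^{1/4}$ such that
\[
 \Phi(u)\le\|u\|\,\Phi(P)+\Phi(u(I-P))\le\sqrt r+4\rho/\sqrt L .
\]
Since $L\le2(n+1)^{1/4}$, we have $Lr\le2\sqrt{n+1}\le4\sqrt n$, and the
assertion follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The upper estimates are Lemma~\ref{upper}.

(1) Put $\theta=\max\{\rho^2/n,\;n^{-1/2}\}$. By Lemma~\ref{test}, either
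hypothesis gives $\delta\sqrt n\le2n^{1/4}+4\rho\le6\sqrt{\theta n}$, so
$\theta\ge\delta^2/36$. Moreover, for all $w$ and $T$,
\begin{equation}\label{eq:theta}
 \theta\,\sigma(w)\le\pi_\Phi(w),\qquad \theta\,t_2^n(T)\le\hat t_\Phi(T).
\end{equation}
With $\rho^2/n$ in place of $\theta$ this is Proposition~\ref{key}(1),(2). With
$n^{-1/2}$ it follows from the trivial bounds
$\sigma(w)\le\sqrt n\|w\|\le\sqrt n\,\pi_\Phi(w)$ and
$t_2^n(T)\le\sqrt n\|T\|\le\sqrt n\,\hat t_\Phi(T)$.

The second inequality in \eqref{eq:theta} is the required type estimate. The
first, applied to $Tw$ and combined with \eqref{eq:ideal}, gives
$\theta\,c_2^n(T)\le c_\Phi(T)$. Applied to $wA$ with $\|A\|\le1$ and combined
with (T), it gives $\theta\,\pi_2(w)\le\sqrt2\,\pi_\Phi(w)$.

(2) By compactness there is $u\in\cL(\ltwo,\lone)$ with $\Phi(u)=1$ and
$\ell(u)\ge\delta\sqrt n$. The function $f=u\phi$ has norm one, its coordinates
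lie in $\spn\Phi$, and $\rho(f)\ge\delta\sqrt n$ by Lemma~\ref{test}(1). So
Proposition~\ref{key}(3) gives $\delta^2\nu_\Phi(w)\le\sigma(w)$ for all $w$.
By \eqref{eq:ideal}, $\delta^2t_2^n(T)\le t_\Phi(T)$. Since
$\nu_\Phi(zA)\le\nu_\Phi(z)\|A\|$, Lemma~\ref{dual} gives
$\delta^2\nu_\Phi(w)\le\sqrt2\,\pi_2(w^*)$.
\end{proof}

In the rest of the paper $\iota:\ltwo\to\linf$ is the formal identity, so that
$\pi_2(\iota)\ge\sigma(\iota)=\sqrt n$. We also use the usual bound for a
maximum of subgaussian variables: if $u\in\cL(\ell_2^N,\linf)$ and $\xi$ is a
vector of independent standard gaussian variables or of independent random
signs, then, with an absolute constant $\kappa$,
\begin{equation}\label{eq:max}
 \big(\E\|u\xi\|_\infty^2\big)^{1/2}\le\kappa\sqrt{\log(n+1)}\,\|u\| .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{infinite}]
Let $\mathcal S_n$ be the set of orthonormal systems of length $n$ in
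$\spn\Phi$. These are the systems $\Psi=B(\phi_k)_1^N$, where $B$ is an
$n\times N$ matrix with $BB^\dagger=I$. As $B(g_k)_1^N$ is again standard
gaussian, $c_\Psi\le c_\Phi$ and $t_\Psi\le t_\Phi$. For $N\ge n$, every
operator from $\ell_2^N$ to an $n$-dimensional space has the form $uB$ with
such a $B$. Hence
\[
 c_\Phi(\linf)=\sup_{\Psi\in\mathcal S_n}c_\Psi(\linf),\qquad
 t_\Phi(\lone)=\sup_{\Psi\in\mathcal S_n}t_\Psi(\lone).
\]
Theorem~\ref{main}, applied to nearly extremal systems $\Psi$, now gives
$(2)\Rightarrow(1)$ and its analogue for type. The converses follow by testing
$c_2(\linf)$ and $t_2(\lone)$ on the unit vector bases, using \eqref{eq:max}
for the former.

$(3)\Rightarrow(1)$. For $\Psi=(\psi_l)_1^n$ and
$f_l=n^{-1/2}\psi_l\chi_{A_l}$ we have $\|f\|_{L_2(\lone)}\le1$ and, relative
to $\Psi$, $\rho(f)\ge\sum_l\int f_l\bar\psi_l\,dp\ge\eta\sqrt n$.
Proposition~\ref{key}(1) and \eqref{eq:ideal} give
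$\eta^2c_2^n(T)\le c_\Psi(T)\le c_\Phi(T)$.

$(2)\Rightarrow(3)$. By Theorem~\ref{main}(1) there is $\eta=\eta(\delta)>0$
such that each $\mathcal S_n$ contains a $\Psi$ with
$\pi_\Psi(\iota)^2\ge2\eta n$. By convexity, the supremum defining
$\pi_\Psi(\iota)$ is attained at an isometry. So some
$(h_l)_1^n\in\mathcal S_n$ satisfies $\int\max_l|h_l|^2dp\ge2\eta n$. Let $A_l$
be the set on which $l$ is the first index attaining the maximum. The numbers
$\int_{A_l}|h_l|^2dp$ lie in $[0,1]$ and have sum at least $2\eta n$, so at
least $\eta n$ of them are at least $\eta$. Since $n$ is arbitrary, (3)
follows.
\end{proof}

\section{An example on a finite measure space}\label{example}

The next proposition shows that $\delta^2$ cannot be replaced by a function of
larger order, as $\delta\to0$, in the comparison of $\pi_2$ with $\pi_\Phi$. We
make no claim of optimality for the other inequalities of Theorem~\ref{main}.

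\begin{prop}
Let $m\ge2$ be an integer and $\delta=1/(\kappa\sqrt m)$. There are $n$ and an
orthonormal system $\Phi=(\phi_k)_1^n$ on a finite set such that
\[
 c_\Phi(\linf)\ge\delta\sqrt{n/\log(n+1)}\qquad\text{and}\qquad
 \pi_\Phi(\iota)\le2\kappa^2\delta^2\,\pi_2(\iota).
\]
\end{prop}

\begin{proof}
Put $d=2^k$ and $n=md$, where $k$ is so large that $\cos^k(\pi/(2m))\le1/m$ and
$\kappa^2\log(n+1)\le2n/m^2$. Let $R$ be the rotation of the plane by
$\pi/(2m)$. Let $v_1,\dots,v_n\in\ell_2^d\subset\ltwo$ be the columns of the
$m$ orthogonal matrices $(R^s)^{\otimes k}$, $0\le s<m$. For $0<|s|<m$ the
entries of $R^s$ have modulus at most $\cos(\pi/(2m))$. Hence
$|(v_i,v_j)|\le1/m$ whenever $i\ne j$.

Let $\Omega$ be the disjoint union of $\{1,\dots,n\}$, with mass $1/m$ at each
point, and the cube $\{-1,1\}^{n-d}$, with its uniform probability. Define
$\phi(j)=v_j$ on the first part and
$\phi(\xi)=0\oplus\xi\in\ell_2^d\oplus\ell_2^{n-d}$ on the cube. The
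coordinates of $\phi$ are orthonormal. The operator $ux=((x,v_j))_{j=1}^n$ into
$\linf$ has norm one and $\Phi(u)^2\ge n/m$. So \eqref{eq:max} gives the first
assertion.

Let $\|A\|\le1$, and let $a_i$ be the orthogonal projection of $A^\dagger e_i$
onto $\ell_2^d$. Then $|a_i|\le1$ and $\sum_i|a_i|^2\le d$. Partition
$\{1,\dots,n\}$ into sets $J_i$ such that $\|Av_j\|_\infty=|(v_j,a_i)|$ for
$j\in J_i$. The Gram matrix of $(v_j)_{j\in J_i}$ has norm at most $1+|J_i|/m$,
and therefore
\[
 \sum_j\|Av_j\|_\infty^2\le\sum_i\Big(1+\frac{|J_i|}m\Big)|a_i|^2
 \le d+\frac nm=\frac{2n}m .
\]
Using \eqref{eq:max} on the cube, we obtain
$\Phi(\iota A)^2\le2n/m^2+\kappa^2\log(n+1)\le4n/m^2$. Thus
$\pi_\Phi(\iota)\le2\sqrt n/m\le2\kappa^2\delta^2\pi_2(\iota)$.
\end{proof}

\end{document}
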